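\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Hessian inequalities outside the cone of ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet principle and the Sobolev inequalities for the $k$-Hessian energy hold, with unchanged constants, for $(k-1)$-convex functions, and fail for $(k-2)$-convex functions. We deduce a sharp Sobolev inequality that requires no convexity.
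\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the following variational problem. Let $2\le k\le n$, and write $\sigma_j$ for the $j$-th elementary symmetric function of a vector, or of the eigenvalues of a symmetric matrix, with $\sigma_0=1$. Let $\Omega\subset\R^n$ be a smooth bounded domain whose principal curvatures $\kappa$ satisfy $\sigma_1(\kappa),\dots,\sigma_{k-1}(\kappa)>0$. For $u$ vanishing on $\partial\Omega$, the {\it Hessian energy} is
$$E_k(u)=\int_\Omega(-u)\,\sigma_k(D^2u)\,dx.$$
We ask on which class of functions $E_k$ behaves like the Dirichlet integral $E_1$.

Call $u\in C^{1,1}(\Ob)$ {\it $j$-convex} if $\sigma_i(D^2u)\ge0$ a.e.\ for $1\le i\le j$, and let $\A_j$ be the set of $j$-convex functions that vanish on $\partial\Omega$. The classical theory takes place in $\A_k$, where $\sigma_k(D^2u)$ is elliptic \cite{CNS} and $E_k$ is convex. There one has the Sobolev inequality of Wang \cite{W1,W2}, proved earlier for convex functions by Tso \cite{Tso}, the Poincar\'e inequality of Trudinger-Wang \cite{TW}, the Moser-Trudinger inequality of Tian-Wang \cite{TiW}, and the Schwarz inequality of Verbitsky \cite{V}.

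For $k=1$, however, these inequalities hold for all functions, and not only for subharmonic ones. This suggests that the right class is $\A_{k-1}$. The difficulty is that $E_k$ is not convex on $\A_{k-1}$. Its integrand changes sign, and it is not even clear that $E_k\ge0$.

The closest earlier results are in conformal geometry. The inequalities of Guan-Wang \cite{GW} for the total $\sigma_k$-curvature have been extended to the next larger cone by conformal flows, by Ge-Lin-Wang \cite{GLW} for $k=2$ and by Ge-Wang-Wei \cite{GWW} for general $k$ on the sphere. To our knowledge the Euclidean problem has not been settled for any $k\ge2$, although we do not know of a place where it is formally posed. We solve it here for all $k$ and $n$.

The main step is a Dirichlet principle. On functions with given boundary values, let $I_k$ be a functional with first variation $-\sigma_k(D^2u)$. For zero boundary values one may take $I_k=E_k/(k+1)$.

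\begin{thm}\label{dirichlet}
Let $v$ be $k$-convex and $f=\sigma_k(D^2v)$. If $u$ is $(k-1)$-convex and $u=v$ on $\partial\Omega$, then
$$I_k(u)+\int_\Omega fu\,dx\ \ge\ I_k(v)+\int_\Omega fv\,dx.$$
If $v\in C^2(\Ob)$ and $f>0$ on $\Ob$, equality holds only for $u=v$.
\end{thm}

The reason is that pushing a function down at points where $\sigma_k<0$ decreases $I_k$. To keep doing so until the function is $k$-convex, we take the largest $(k-1)$-convex function below $u$ with $\sigma_k+s\sigma_{k-1}\ge0$, and let $s$ decrease to $0$. This function moves only where it has left $u$, and there $\sigma_k=-s\sigma_{k-1}\le0$.

The ingredients have a history. The use of $\sigma_k/\sigma_{k-1}$ as a concave elliptic operator on the larger cone comes from Huisken-Sinestrari \cite{HS} and Guan-Zhang \cite{GZ}. Computing with the energy of an envelope through the equation it solves off the contact set is familiar from Berman-Boucksom \cite{BB}. For $k=2$ our argument is also related to the variational lower bound for Riesz transforms of Eiderman-Nazarov-Volberg \cite{ENV}.

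By duality, Theorem \ref{dirichlet} carries the known inequalities to the larger class.

\begin{thm}\label{transfer}
We have $E_k\ge0$ on $\A_{k-1}$. Moreover, let $N=E_l$ with $1\le l<k$, or let $N(u)=\int_\Omega\Phi(|u|)\,dx$ with $\Phi\in C^1([0,\infty))$ convex and nondecreasing. Then
$$\sup_{u\in\A_{k-1},\ E_k(u)\le1}N(u)\ =\sup_{v\in\A_k\cap C^\infty(\Ob),\ E_k(v)\le1}N(v).$$
\end{thm}

Thus the Sobolev, Poincar\'e and Moser-Trudinger inequalities all hold on $\A_{k-1}$, in each domain with the same best constant as on $\A_k$.

In the whole space one can integrate by parts and then drop convexity altogether. For $2k<n$ put
$$q=\frac{n(k+1)}{n-2k},\qquad
S=\binom nk\Big(\frac{n-2k}{k}\Big)^k\pi^k
\left(\frac{\Gamma(\frac n{2k})}{\Gamma(\frac{n(k+1)}{2k})}\right)^{2k/n}.$$

\begin{thm}\label{free}
If $2k<n$, then every $u\in C_c^2(\R^n)$ satisfies
$$\int_{\R^n}|\sigma_{k-1}(D^2u)|\,|\nabla u|^2dx\ \ge\ \frac{2k}{k+1}\,S\,\|u\|_{L^q}^{k+1},$$
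and the constant is optimal.
\end{thm}

Setting $k=1$ in this formula gives the usual sharp Sobolev inequality. For $k=2$ it is the sharp lower bound for $\int|\Delta u|\,|\nabla u|^2$ when $n\ge5$.

Finally, the index $k-1$ cannot be lowered.

\begin{thm}\label{example}
There is a smooth $u\in\A_{k-2}$ with $E_k(u)<0$.
\end{thm}

The paper is arranged as follows. Section 2 constructs the envelopes and proves the Dirichlet principle. Section 3 derives the integral inequalities, including a sharp trace inequality. Section 4 contains the example.

We do not resolve the better known problem of this type for hypersurfaces, namely the Minkowski inequality for all mean-convex domains. It was recently proved in $\R^3$ (see Li-Li \cite{LL} and Fogagnolo-Mazzieri \cite{FM}) and is open in higher dimensions. Our proof uses that $I_{k-1}$ is monotone on $(k-1)$-convex functions, whereas area is not monotone on mean-convex sets. It would also be interesting to know whether Theorem \ref{dirichlet} holds on some cone between the $(k-1)$-convex and the $(k-2)$-convex one.

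\section{The Dirichlet principle}

\subsection{Notation and preliminaries}
Let $\Gamma_j$ be the set of symmetric matrices with $\sigma_1,\dots,\sigma_j>0$. Let $T_{j-1}(M)=\partial\sigma_j/\partial M$, which we also view as a bilinear form. We use the following standard facts \cite{CNS,W2}. The set $\Gamma_j$ is an open convex cone, stable under adding nonnegative matrices. Its closure is $\Gb_j=\{\sigma_1,\dots,\sigma_j\ge0\}$, and $\sigma_j=0$ on $\partial\Gamma_j$. The matrix $T_{j-1}$ is positive definite on $\Gamma_j$. Also
$$T_j(M)=\sigma_j(M)I-T_{j-1}(M)M,\qquad \tr\big(T_{j-1}(M)M\big)=j\sigma_j(M).$$

Let $e$ be a unit vector and $M_e$ the restriction of the form $M$ to $e^\perp$. Then $\sigma_k(M+\tau e\otimes e)=\sigma_k(M)+\tau\sigma_{k-1}(M_e)$. Differentiating in $\tau$ and in $M$ gives
\begin{equation}\label{rankone}
\begin{split}
T_{k-1}(M)(e,e)&=\sigma_{k-1}(M_e),\\
T_{k-1}(M+\tau e\otimes e)&=T_{k-1}(M)+\tau T_{k-2}(M_e),
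\end{split}
\end{equation}
where the last matrix is extended so as to annihilate $e$.

The field $T_{j-1}(D^2\phi)$ is divergence free \cite{R}. By mollification this holds in distributions for $\phi\in C^{1,1}$. Hence, if $\phi,w,z\in C^{1,1}(\Ob)$ and $w=0$ on $\partial\Omega$,
\begin{equation}\label{parts}
-\frac{d}{dt}\Big|_{t=0}\int_\Omega w\,\sigma_j(D^2\phi+tD^2z)\,dx
=\int_\Omega T_{j-1}(D^2\phi)(\nabla w,\nabla z)\,dx.
\end{equation}
The right-hand side is symmetric in $w$ and $z$. So on the affine space of $C^{1,1}$ functions with given boundary values there is a functional $I_j$, unique up to a constant, such that
\begin{equation}\label{first}
I_j(u)-I_j(v)=-\int_0^1\!\int_\Omega w\,\sigma_j(D^2v+tD^2w)\,dx\,dt,\qquad w=u-v.
\end{equation}
Taylor's formula and \eqref{parts} give
\begin{equation}\label{taylor}
I_j(u)-I_j(v)+\int_\Omega w\,\sigma_j(D^2v)\,dx=B_j(u,v),
\end{equation}
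where
$$B_j(u,v)=\int_0^1(1-t)\int_\Omega T_{j-1}(D^2v+tD^2w)(\nabla w,\nabla w)\,dx\,dt.$$
Clearly $B_j(u,v)\ge0$ if both functions are $j$-convex. The inequality in Theorem \ref{dirichlet} says that $B_k(u,v)\ge0$ even when $u$ is only $(k-1)$-convex.

We also need the theorem of Caffarelli-Nirenberg-Spruck \cite{CNS}: for every positive $f\in C^\infty(\Ob)$ there is $v\in\A_k\cap C^\infty(\Ob)$ with $\sigma_k(D^2v)=f$. We denote by $\rho$ the solution for $f=1$. It is subharmonic, so by Hopf's lemma $-\rho$ is comparable to $d=\dist(\cdot,\partial\Omega)$.

Finally, fix a smooth convex $\chi:\R\to\R$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=t-2$ for $t\ge3$. For $\delta>0$, the regularized maximum $m_\delta(u,\psi)=\psi+\delta\chi((u-\psi)/\delta)$ has Hessian
\begin{equation}\label{max}
\chi' D^2u+(1-\chi')D^2\psi+\delta^{-1}\chi''\,\nabla(u-\psi)\otimes\nabla(u-\psi).
\end{equation}
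It is therefore $j$-convex whenever $u$ and $\psi$ are.

\subsection{Envelopes}
The next lemma is of a standard type, and the translation argument in it goes back to Bedford-Taylor \cite{BT}. We include the proof because we need a bound independent of $G$.

\begin{lem}\label{envelope}
Let $G\subset\{\tr M\ge0\}$ be a closed convex set of symmetric matrices, stable under adding nonnegative matrices. Let $\psi\le g$ belong to $C^{1,1}(\Ob)$ and agree outside a compact set $K\subset\Omega$. Suppose that $D^2\psi\in G$ and $D^2g\le\Lambda I$ a.e.

Then there is a largest $P\in C^{1,1}(\Ob)$ with $P\le g$ and $D^2P\in G$ a.e. It satisfies $P\ge\psi$,
$$-(n-1)\Lambda I\le D^2P\le\Lambda I,\qquad\text{and}\qquad D^2P\in\partial G\ \text{ a.e.\ in }\{P<g\}.$$
\end{lem}

\begin{proof}
The set $G$ is an intersection of half-spaces $\{\tr(aM)\ge c\}$ with $a\ge0$. Since $\tr M\ge0$ on $G$, we may replace each $a$ by the family $a+\epsilon I$, $\epsilon>0$, and so assume $a>0$. Call an upper semicontinuous function {\it admissible} if it is a subsolution of all the equations $\tr(aD^2\phi)=c$.

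After subtracting a quadratic and changing variables linearly, each of these conditions is ordinary subharmonicity. Thus admissibility is local, and is preserved by translations, averages, maxima, and regularized suprema of families bounded above. For $C^{1,1}$ functions it means that $D^2\phi\in G$ a.e.

Let $P$ be the regularized supremum of all admissible functions below $g$. It is admissible and $\psi\le P\le g$. For small $h$, the function
$$\phi_h(x)=\tfrac12\big(P(x+h)+P(x-h)-\Lambda|h|^2\big)$$
is admissible and lies below $g$ in $\{d>|h|\}$. In particular $\phi_h\le P$ outside $K$. Hence $\max(P,\phi_h)$, continued by $P$, is a competitor in $\Omega$, and so $\phi_h\le P$. This shows that $D^2P\le\Lambda I$ in distributions. Together with $\Delta P\ge0$, it gives the lower bound on $D^2P$ and the regularity of $P$.

Suppose that $P$ is twice differentiable at $x_0$, that $P(x_0)<g(x_0)$, and that $D^2P(x_0)$ is interior to $G$. Let $p$ be the second order Taylor polynomial of $P$ at $x_0$. For small $\epsilon>0$, and then small $r>0$, the function
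$$p(x)-\epsilon|x-x_0|^2+\epsilon r^2/2$$
is admissible, lies below $g$ in $\{|x-x_0|\le r\}$, and lies strictly below $P$ near the boundary of this ball. Its maximum with $P$ in the ball gives a competitor that exceeds $P$ at $x_0$, a contradiction.
\end{proof}

\subsection{A deformation of the cone}
We pass from $\Gamma_{k-1}$ to $\Gamma_k$ by adding one eigenvalue.

\begin{defi}
For $s\ge0$, let $G_s=\{M\in\Gb_{k-1}:\ \sigma_k(M)+s\sigma_{k-1}(M)\ge0\}$.
\end{defi}

These sets increase with $s$, and $G_0=\Gb_k$.

\begin{lem}\label{cones}
The set $G_s$ is closed, convex, and stable under adding nonnegative matrices. We have $T_{k-1}+sT_{k-2}\ge0$ on $G_s$, and $\sigma_k+s\sigma_{k-1}=0$ on $\partial G_s$.
\end{lem}

\begin{proof}
The matrix $\hat M=\diag(M,s)$ of size $n+1$ has $\sigma_j(\hat M)=\sigma_j(M)+s\sigma_{j-1}(M)$. So $M\in G_s$ implies $\hat M\in\Gb_k$. Conversely, if $\hat M\in\Gb_k$, then for $j\le k$ the last diagonal entry $\sigma_{j-1}(M)$ of $T_{j-1}(\hat M)$ is nonnegative. Hence $G_s=\{M:\hat M\in\Gb_k\}$. All claims now follow from the properties of $\Gamma_k$ in dimension $n+1$, since $T_{k-1}(M)+sT_{k-2}(M)$ is the upper left block of $T_{k-1}(\hat M)$.
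\end{proof}

The following is the central step.

\begin{prop}\label{core}
Let $v$ and $\psi$ be $k$-convex and let $u$ be $(k-1)$-convex. Suppose that $u,v\ge\psi$ in $\Omega$ and $u=v=\psi$ near $\partial\Omega$. Then $B_k(u,v)\ge0$.
\end{prop}

\begin{proof}
Adding $\epsilon|x|^2$ to all three functions preserves the hypotheses and changes $B_k(u,v)$ by $O(\epsilon)$. We may therefore assume that $\sigma_{k-1}(D^2u)$ is bounded below by a positive constant. Then $D^2u\in G_{s_0}$ a.e.\ for some $s_0>0$.

Fix $m\in\mathbb N$, and put $\tau=s_0/m$ and $s_i=s_0-i\tau$. Since $k\ge2$, Lemma \ref{envelope} applies with $g=u$ and $G=G_{s_i}$. Call the resulting envelope $u_i$. Then
$$u=u_0\ge u_1\ge\dots\ge u_m\ge\psi,$$
the function $u_m$ is $k$-convex, and the Hessians are bounded independently of $i$ and $m$. Write $w_i=u_i-u_{i+1}\ge0$.

Both $D^2u_i$ and $D^2u_{i+1}$ take values in $G_{s_i}$. By Lemma \ref{cones},
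$$B_k(u_i,u_{i+1})+s_iB_{k-1}(u_i,u_{i+1})\ge0.$$
By \eqref{taylor}, this says that
\begin{multline*}
I_k(u_i)-I_k(u_{i+1})\ \ge\ s_i\big(I_{k-1}(u_{i+1})-I_{k-1}(u_i)\big)\\
-\int_\Omega w_i\,(\sigma_k+s_i\sigma_{k-1})(D^2u_{i+1})\,dx.
\end{multline*}
The first term on the right is nonnegative by \eqref{first}, because $w_i\ge0$ and both functions are $(k-1)$-convex. Where $w_i>0$ we have $u_{i+1}<u$, so $(\sigma_k+s_{i+1}\sigma_{k-1})(D^2u_{i+1})=0$ a.e.\ on that set. Consequently
$$I_k(u_i)-I_k(u_{i+1})\ge-\tau\int_\Omega w_i\,\sigma_{k-1}(D^2u_{i+1})\,dx\ge-C\tau\int_\Omega w_i\,dx,$$
with $C$ independent of $i$ and $m$. Summing over $i$,
$$I_k(u)\ge I_k(u_m)-C\tau\int_\Omega(u-\psi)\,dx.$$

Since $u_m$ and $v$ are $k$-convex and $u_m\le u$, we also have
$$I_k(u_m)-I_k(v)\ge\int_\Omega(v-u_m)\,\sigma_k(D^2v)\,dx\ge\int_\Omega(v-u)\,\sigma_k(D^2v)\,dx.$$
We combine the last two inequalities and let $m\to\infty$.
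\end{proof}

\subsection{The boundary layer}
It remains to remove the assumption that the functions agree near the boundary.

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Let $w=u-v$ and $\psi=v+A\rho$, with $A$ so large that $u-\psi\ge d$ and $v-\psi\ge d$. Proposition \ref{core} applies to $u^\delta=m_\delta(u,\psi)$ and $v^\delta=m_\delta(v,\psi)$, so
$$B_k(u^\delta,v^\delta)\ge0.$$
In $\{d>3\delta\}$ we have $u^\delta=u-2\delta$ and $v^\delta=v-2\delta$. There the integrand is the same as in $B_k(u,v)$.

Consider the layer $\{d<3\delta\}$, and let $e=\nabla d$. The functions $u-\psi$ and $v-\psi$ are $C^{1,1}$ and vanish on $\partial\Omega$, so their gradients are parallel to $e$ up to $O(\delta)$. With $w^\delta=u^\delta-v^\delta$, formula \eqref{max} gives
$$D^2v^\delta+tD^2w^\delta=a\,e\otimes e+O(1),\qquad\nabla w^\delta=b\,e+O(\delta),$$
where $a=O(1/\delta)$ and $b=O(1)$. By \eqref{rankone}, $T_{k-1}$ of this Hessian is the sum of a bounded matrix and a matrix of size $O(1/\delta)$ that annihilates $e$. Hence the integrand is bounded in the layer, uniformly in $\delta$. The layer has measure $O(\delta)$, and letting $\delta\to0$ we get $B_k(u,v)\ge0$.

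Now suppose that $v\in C^2(\Ob)$, $f>0$ and $B_k(u,v)=0$. For small $|t|$ the function $v+tw$ is $k$-convex, so $t\mapsto B_k(u,v+tw)$ has a local minimum at $0$. By \eqref{taylor} and \eqref{parts}, its derivative there is
$$-\int_\Omega T_{k-1}(D^2v)(\nabla w,\nabla w)\,dx.$$
Since $T_{k-1}(D^2v)$ is positive definite, $w=0$.
\end{proof}

\section{The integral inequalities}

\subsection{Bounded domains}
Functions in $\A_{k-1}$ are subharmonic, and hence nonpositive. With zero boundary values, Theorem \ref{dirichlet} reads
\begin{equation}\label{young}
(k+1)\int_\Omega|u|\,\sigma_k(D^2v)\,dx\le E_k(u)+kE_k(v),\qquad u\in\A_{k-1},\ v\in\A_k.
\end{equation}
Let $\mathcal V=\{v\in\A_k\cap C^\infty(\Ob):E_k(v)\le1\}$.

\begin{lem}\label{dual}
Let $u\in\A_{k-1}$ with $E_k(u)\le1$, and let $0\le f\in L^\infty(\Omega)$. Then
$$\int_\Omega|u|f\,dx\le\sup_{v\in\mathcal V}\int_\Omega|v|f\,dx.$$
\end{lem}

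\begin{proof}
Call the supremum $c$. We may assume that it is finite. Take positive, uniformly bounded $f_i\in C^\infty(\Ob)$ converging to $f$ in $L^1$, and solve $\sigma_k(D^2v_i)=f_i$ in $\A_k\cap C^\infty(\Ob)$. By comparison with a multiple of $\rho$, the $v_i$ are uniformly bounded.

Put $e_i=E_k(v_i)^{1/(k+1)}>0$, so that $v_i/e_i\in\mathcal V$. Then
$$e_i^{k+1}=\int_\Omega|v_i|f_i\,dx\le c\,e_i+o(1),$$
whence $\limsup e_i^k\le c$. On the other hand, \eqref{young} with $v=v_i/e_i$ gives $\int_\Omega|u|f_i\,dx\le e_i^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Taking $v=0$ in \eqref{young} gives $E_k\ge0$ on $\A_{k-1}$.

Let $u\in\A_{k-1}$ with $E_k(u)\le1$. Put $f=(l+1)\sigma_l(D^2u)$ if $N=E_l$, and $f=\Phi'(|u|)$ otherwise. Then $f$ is bounded and nonnegative, and
$$N(v)\ge N(u)+\int_\Omega(|v|-|u|)f\,dx\qquad\text{for all }v\in\mathcal V.$$
In the first case this is $B_l(v,u)\ge0$, which holds because both functions are $l$-convex. In the second it is the convexity of $\Phi$. By Lemma \ref{dual}, $\sup_{\mathcal V}N\ge N(u)$. The opposite inequality between the two suprema is trivial.
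\end{proof}

We next rewrite the energy in terms of $\sigma_{k-1}$.

\begin{lem}\label{identity}
If $u\in\A_{k-1}$ is $C^2$ up to the boundary near $\partial\Omega$, then
$$2kE_k(u)=(k+1)\int_\Omega\sigma_{k-1}(D^2u)|\nabla u|^2dx-\int_{\partial\Omega}\sigma_{k-2}(\kappa)|\nabla u|^{k+1}d\mathcal H^{n-1}.$$
\end{lem}

\begin{proof}
We evaluate $T_j$ and $\sigma_j$ at $D^2u$. By \eqref{parts}, $kE_k(u)=\int_\Omega T_{k-1}(\nabla u,\nabla u)\,dx$. Moreover,
\begin{align*}
\operatorname{div}\big(|\nabla u|^2T_{k-2}\nabla u\big)
&=2(T_{k-2}D^2u)(\nabla u,\nabla u)+(k-1)\sigma_{k-1}|\nabla u|^2\\
&=(k+1)\sigma_{k-1}|\nabla u|^2-2T_{k-1}(\nabla u,\nabla u).
\end{align*}
On $\partial\Omega$, with outer normal $\nu$, we have $\nabla u=|\nabla u|\nu$ and $T_{k-2}(\nu,\nu)=\sigma_{k-2}(\kappa)|\nabla u|^{k-2}$. The divergence theorem gives the formula.
\end{proof}

\begin{cor}
Every $u\in\A_{k-1}\cap C^2(\Ob)$ satisfies
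$$\int_{\partial\Omega}\sigma_{k-2}(\kappa)|\nabla u|^{k+1}d\mathcal H^{n-1}\le(k+1)\int_\Omega\sigma_{k-1}(D^2u)|\nabla u|^2dx,$$
and the constant is optimal for each $\Omega$.
\end{cor}

\begin{proof}
The inequality is $E_k(u)\ge0$. For the $k$-convex functions $u_A=(e^{A\rho}-1)/A$, the left-hand side is positive and independent of $A>0$. By \eqref{rankone},
$$kE_k(u_A)=\int_\Omega e^{(k+1)A\rho}\,T_{k-1}(D^2\rho)(\nabla\rho,\nabla\rho)\,dx\to0\quad\text{as }A\to\infty.\qedhere$$
\end{proof}

\subsection{Functions without convexity}
In this subsection $2k<n$. Let $\beta=n/k-2>0$ and
$$\Psi(x)=-(1+|x|^2)^{-\beta/2}.$$
This function is $k$-convex and solves $\sigma_k(D^2\Psi)=\binom nk\beta^k|\Psi|^{q-1}$. Evaluating $\int|\Psi|^q$, and applying Lemma \ref{identity} on large balls, we find
\begin{equation}\label{bubble}
S\|\Psi\|_{L^q}^{k+1}=\int_{\R^n}|\Psi|\,\sigma_k(D^2\Psi)\,dx
=\frac{k+1}{2k}\int_{\R^n}\sigma_{k-1}(D^2\Psi)|\nabla\Psi|^2dx.
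\end{equation}
Wang's theorem \cite{W1}, \cite[Theorem 5.1]{W2} says that the best constant in the Hessian Sobolev inequality is the one given by $\Psi$. That is,
\begin{equation}\label{sobolev}
S\|v\|_{L^q(\Omega)}^{k+1}\le E_k(v)
\end{equation}
for all smooth $v\in\A_k$. By Theorem \ref{transfer} and homogeneity, \eqref{sobolev} holds on all of $\A_{k-1}$.

Fix a smooth $\zeta:\R^n\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and let $\zeta_R(x)=\zeta(x/R)$. If $R\ge1$ and $\phi$ is any of $\Psi$, $\zeta_R\Psi$, $(1-\zeta_R)\Psi$, then
\begin{equation}\label{tail}
\int_{|x|>R}|D^2\phi|^{k-1}|\nabla\phi|^2dx\le CR^{\,n-2k-(k+1)\beta}=CR^{-\beta}.
\end{equation}

\begin{prop}\label{onesided}
Let $u\in C_c^2(\R^n)$, $u_-=\max(-u,0)$ and $Z=\{u<0,\ D^2u\in\Gb_{k-1}\}$. Then
$$S\|u_-\|_{L^q}^{k+1}\le\frac{k+1}{2k}\int_Z\sigma_{k-1}(D^2u)|\nabla u|^2dx.$$
\end{prop}

\begin{proof}
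Choose $A>0$ with $\psi:=A\Psi\le u$, and $R\ge1$ such that $u$ is supported in $\{|x|<R\}$. Put $g=u+(1-\zeta_R)\psi$. Then $\psi\le g\le u$, and $g=\psi$ for $|x|\ge2R$.

Let $P$ be the envelope of Lemma \ref{envelope} in $\{|x|<3R\}$ with $G=\Gb_{k-1}$, continued by $\psi$. By the maximum principle $P<0$, so $|P|\ge u_-$. Almost everywhere in $\{P<g\}$ we have $\sigma_{k-1}(D^2P)=0$. Almost everywhere in $\{P=g\}$ the first and second derivatives of $P$ and $g$ agree. In particular $\{P=g,\ |x|<R\}\subset Z$ up to a null set. By \eqref{tail},
$$\int_{\R^n}\sigma_{k-1}(D^2P)|\nabla P|^2dx\le\int_Z\sigma_{k-1}(D^2u)|\nabla u|^2dx+CR^{-\beta},$$
with $C$ independent of $R$.

For $L>3R$, let $c_L$ be the value of $\psi$ on $\{|x|=L\}$. We apply \eqref{sobolev} and Lemma \ref{identity} to $P-c_L$ in $\{|x|<L\}$, discard the boundary term, and let $L\to\infty$. Fatou's lemma gives
$$S\|u_-\|_{L^q}^{k+1}\le S\|P\|_{L^q}^{k+1}\le\frac{k+1}{2k}\int_{\R^n}\sigma_{k-1}(D^2P)|\nabla P|^2dx.$$
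It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Apply Proposition \ref{onesided} to $u$ and to $-u$, and add the results. The two sets of integration are disjoint, and since $q>k+1$,
$$\|u\|_{L^q}^{k+1}\le\|u_+\|_{L^q}^{k+1}+\|u_-\|_{L^q}^{k+1}.$$
This proves the inequality. By \eqref{bubble} and \eqref{tail}, the ratio of its two sides tends to $1$ for $u=\zeta_R\Psi$ as $R\to\infty$.
\end{proof}

\section{An example with negative energy}
We place a mild singularity along a plane of codimension $k-1$, on a background that is concave along the plane. The singularity is compatible with $(k-2)$-convexity, while its leading contribution to $E_k$ has the sign of the Laplacian of the background along the plane.

\begin{proof}[Proof of Theorem \ref{example}]
If $k=2$, take $u=-\rho$. Let then $k\ge3$. Assume $0\in\Omega$, and write $x=(x',y)\in\R^{k-1}\times\R^{n-k+1}$.

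We first build the background. Let $p=\frac12(|x'|^2-\gamma|y|^2)-c$, where $\gamma>0$ is so small that $V:=D^2p\in\Gamma_{k-2}$, and $c$ is so large that $p<0$ on $\Ob$. For large $A$, the smooth function $b=m_1(p,A\rho)$ belongs to $\A_{k-2}$ and equals $p-2$ in a ball around $0$. Let $\eta$ be smooth and compactly supported in this ball, with $\eta(0)\ne0$, and let $\theta=\eta^2$.

For $0<\epsilon<1$, put
$$\alpha=1-\tfrac1k,\quad r=|x'|,\quad s=(r^2+\epsilon^2)^{1/2},\quad\phi=s^\alpha,\quad a=\alpha s^{\alpha-2},$$
and define $w=\theta\phi$ and $u_\epsilon=b+w$.

Next we check that $u_\epsilon$ is $(k-2)$-convex. We have $\nabla\phi=(ax',0)$. The matrix $D^2\phi$ has the eigenvalue $a$ in the $k-2$ angular directions of $\R^{k-1}$, an eigenvalue in $[-a/k,a]$ in the radial direction $e_r$, and vanishes in the $y$ directions. For $1\le j\le k-2$,
$$\sigma_j\big(\underbrace{1,\dots,1}_{k-2},-\tfrac1k,0,\dots,0\big)=\binom{k-2}{j-1}\Big(\frac{k-1-j}{j}-\frac1k\Big)>0.$$
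Hence there is $c_0>0$, independent of $\epsilon$ and $\eta$, such that $D^2\phi-c_0aI$ and $V-c_0I$ lie in $\Gamma_{k-2}$. Since $ar^2\le\phi$,
$$2|\nabla\theta||\nabla\phi|\le c_0\theta a+4c_0^{-1}|\nabla\eta|^2\phi,$$
and therefore
$$D^2w\ge\theta(D^2\phi-c_0aI)-\phi\big(4c_0^{-1}|\nabla\eta|^2+|D^2\theta|\big)I.$$
We multiply $\eta$ by a small constant, independent of $\epsilon$, so that the matrix subtracted on the right is at most $c_0I$. Then $u_\epsilon\in\A_{k-2}$.

Finally we estimate the energy. As $w$ is uniformly bounded, \eqref{taylor} gives
$$E_k(u_\epsilon)=(k+1)B_k(u_\epsilon,b)+O(1).$$
Let $M=V+tD^2w$ and $\lambda=s^{\alpha-1}$. Note that $1=O(\lambda)$ and $\lambda=O(a)$. We use the frame formed by $e_r$, the angular directions and the $y$ directions. In it, $M_{rr}=O(a)$, and the other entries in the row and column of $e_r$ are $O(\lambda)$. The angular diagonal entries are $t\theta a+O(1)$. All remaining entries differ from those of the diagonal matrix $V$ by $O(s^\alpha)$.

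Write $T=T_{k-1}(M)$. By \eqref{rankone}, $T_{rr}$ is the sum of the principal minors of order $k-1$ that omit $e_r$. Those that also omit an angular direction are $O(a^{k-3})$. Since $a^{-1}=O(s^\alpha)$,
$$T_{rr}=-\gamma(n-k+1)(t\theta a)^{k-2}+O(s^\alpha a^{k-2}).$$
Each $T_{ri}$ is a combination of minors of order $k-1$ that omit the row of $e_r$, so $T_{ri}=O(\lambda a^{k-2})$. Every entry of $T$ is $O(a^{k-1})$.

Now $\nabla w=\theta ar\,e_r+O(s^\alpha)$, with $ar=O(\lambda)$ and $as^\alpha=O(\lambda^2)$. It follows that
\begin{align*}
T(\nabla w,\nabla w)&=-\gamma(n-k+1)\,t^{k-2}\theta^ka^kr^2+O(s^\alpha\lambda^2a^{k-2})\\
&=-\gamma(n-k+1)\,\alpha^kt^{k-2}\theta^k\,\frac{r^2}{s^{k+1}}+O(s^{\alpha+1-k}).
\end{align*}
Since $x'\in\R^{k-1}$ and $\alpha>0$, the error has bounded integral as $\epsilon\to0$. The integral of $\theta^kr^2s^{-k-1}$ increases to that of $\theta^kr^{1-k}$, which is infinite. Thus $E_k(u_\epsilon)\to-\infty$.
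\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, {\it The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{BB} R. Berman and S. Boucksom, {\it Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\it The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{ENV} V. Eiderman, F. Nazarov and A. Volberg, {\it The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. 122 (2014), 1--23.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, {\it A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{GLW} Y. Ge, C.-S. Lin and G. Wang, {\it On the $\sigma_2$-scalar curvature}, J. Differential Geom. 84 (2010), 45--86.

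\bibitem{GWW} Y. Ge, G. Wang and W. Wei, {\it Optimal geometric inequalities and fully nonlinear conformal flows}, preprint.

\bibitem{GW} P. Guan and G. Wang, {\it Geometric inequalities on locally conformally flat manifolds}, Duke Math. J. 124 (2004), 177--212.

\bibitem{GZ} P. Guan and X. Zhang, {\it A class of curvature type equations}, Pure Appl. Math. Q. 17 (2021), 865--907.

\bibitem{HS} G. Huisken and C. Sinestrari, {\it Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem{LL} J. Li and X. Li, {\it Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{R} R. C. Reilly, {\it On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. 20 (1973), 373--383.

\bibitem{TiW} G.-J. Tian and X.-J. Wang, {\it Moser-Trudinger type inequalities for the Hessian equation}, J. Funct. Anal. 259 (2010), 1974--2002.

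\bibitem{TW} N. S. Trudinger and X.-J. Wang, {\it A Poincar\'e type inequality for Hessian integrals}, Calc. Var. Partial Differential Equations 6 (1998), 315--328.

\bibitem{Tso} K. Tso, {\it On symmetrization and Hessian equations}, J. Anal. Math. 52 (1989), 94--106.

\bibitem{V} I. E. Verbitsky, {\it The Hessian Sobolev inequality and its extensions}, Discrete Contin. Dyn. Syst. 35 (2015), 6165--6179.

\bibitem{W1} X.-J. Wang, {\it A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. 43 (1994), 25--54.

\bibitem{W2} X.-J. Wang, {\it The $k$-Hessian equation}, in Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\end{thebibliography}

\end{document}
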